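\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Autonomous Darboux integrable equations]{Classification of autonomous Darboux integrable equations on the quad-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Startsev described the Darboux integrable quad-graph equations that have an autonomous first-order integral. We classify autonomous Darboux integrable equations with no restriction on the integrals, which may have any orders and may depend on the lattice variables. There are three types when one of the minimal orders equals one, and fifteen families otherwise. The list includes multi-affine equations with minimal orders $(7,2)$ and an isolated transcendental equation with minimal orders $(4,3)$.
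\end{abstract}

\maketitle

\section{Introduction and basic definitions}

We study equations
\begin{equation}\label{eq}
u_{i+1,j+1}=F_{ij}(u_{ij},u_{i+1,j},u_{i,j+1})
\end{equation}
for a complex function on $\mathbb Z^2$. Our interest is in the autonomous case $F_{ij}=F$, but integrals and changes of variables may depend on $i$ and $j$.

All functions are analytic germs at a fixed \emph{base solution}, at which the three partial derivatives of each $F_{ij}$ are non-zero. The values of $u$ on one row and one column of a rectangle are then coordinates on the manifold of solutions in that rectangle. The base solution is assumed \emph{generic}: each finite set of differentials $du_{ij}$ has constant rank near it.

\begin{definition}
An $i$-integral of order $k$ is a sequence of non-constant functions $I_j(u_{aj},\dots,u_{a+k,j})$ whose value on each solution is independent of $j$. A $j$-integral is defined symmetrically. The equation is Darboux integrable if it has integrals of both kinds. Their minimal orders are denoted by $k$ and $l$.
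\end{definition}

\begin{definition}
Two equations are equivalent if, on each finite rectangle, one is obtained from the other by point transformations $u_{ij}\mapsto\zeta_{ij}(u_{ij})$ and by moving the base solution along paths of generic solutions, the $F_{ij}$ being continued analytically. An equation is homogeneous if it is equivalent to its shifts in $i$ and in $j$.
\end{definition}

For a rational or meromorphic $F$, the generic solutions on a rectangle form a connected set, so the autonomous equation is homogeneous. For a many-valued $F$, autonomy must include a consistent choice of branches. We take it to mean that the shifts of the base solution can be reached along such paths. It therefore suffices to classify homogeneous equations.

The best-known nonlinear example is the discrete Liouville equation \cite{Hir,AdS}, with $k=l=2$. For the equations $u_{xy}=F$, the classification problem is treated in \cite{ZhS}; see \cite{St25,St26} for recent additions. In the discrete case, Startsev \cite{St14} settled it for the equations
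\begin{equation}\label{src}
\phi(u_{i+1,j},u_{i+1,j+1})=\phi(u_{ij},u_{i,j+1}).
\end{equation}
Such an equation is Darboux integrable exactly when a point transformation turns the relation $\phi(u,u')=y$ into a M\"obius map $u\mapsto u'$. He pointed out that this leaves open both non-autonomous first-order integrals and the general problem.

Equations with a second-order integral and an invertible non-point transformation are described in \cite{St14b} under an additional assumption. Further examples are given in \cite{GY12a,GGY}. Garifullin and Yamilov found equations of Burgers type with both minimal orders arbitrarily large \cite{GY12b}, and two series with integrals of orders $(3M,1)$ and $(3M-1,2)$ \cite{GY19}. We know of no published classification without restrictions on the integrals.

Section~\ref{s3} gives such a classification. Theorem~\ref{first} treats arbitrary first-order integrals, and Theorem~\ref{main} treats $k\ge l\ge2$. In the latter case, apart from two series (one linear, one of Burgers type), the minimal orders are
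\[
(N,2),\qquad (3M-2,3),\qquad (6,3)\qquad (N,M\ge2).
\]

The classification is local and over $\C$. In three of the fifteen families the parameters are subject to a symmetry condition, which we do not resolve into normal forms. Nor do we decide, for every member of the list, whether it has a single-valued autonomous form.

\section{Auxiliary statements}

We first attach to an equation a Lie algebra with two sequences of vectors. This is a discrete version of the Vessiot group of Anderson, Fels and Vassiliou \cite{AFV}, and is related to Habibullin's characteristic algebras \cite{Hab}. We then determine the sequences that can occur.

Let $G$ be a simply connected complex Lie group with Lie algebra $\g$ of dimension $n$. Consider sequences of non-zero vectors $\xi_i\in\g$, each taken up to a scalar, and put $V[a,b]=\langle\xi_a,\dots,\xi_b\rangle$. The sequences
\[
\Ad(g_i)\xi_i,\qquad g_{i+1}=g_i\exp(x_i\xi_i),\quad g_0\in G,\quad x_i\in\C,
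\]
are called \emph{similar} to $\xi$. Similarity is generated by conjugations and \emph{bendings}. A bending at $c$ applies $\exp(x\ad\xi_c)$ to all $\xi_i$ with $i>c$. The parameters range over a connected manifold, so a similarity class has generic members.

\begin{definition}
A sequence $\xi$ generating $\g$ is a chain if, for some automorphism $\sigma$ (the shift), $(\sigma\xi_i)$ is similar to $(\xi_{i+1})$. Its length is the largest $r\le n$ such that, in a generic similar sequence, any $r$ or fewer consecutive terms span a subalgebra. Chains $\xi$ and $\eta$ are compatible if they have shifts $\sigma$ and $\tau$ such that $\sigma\eta$ is similar to $\eta$ and $\tau\xi$ is similar to $\xi$.
\end{definition}

For $\eta$, we write $W[a,b]$ for the spans and $s$ for the length. These conditions are imposed on each finite window of indices, and $\sigma,\tau$ may depend on the window. Every argument below uses a number of terms bounded in terms of $n$. We fix a much longer window and do not mention it again.

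\begin{lemma}\label{gen}
{\rm(a)} Any $n$ consecutive terms of a generic chain form a basis. For generic compatible chains, $V[a,a']+W[b,b']$ has the largest dimension allowed by the number of terms.

{\rm(b)} A chain $\eta$ with shift $\tau$ is similar to $(b^j\eta_0)$, where $b$ differs from $\tau$ by an inner automorphism.
\end{lemma}

\begin{proof}
(a) The generic dimension of $V[a,b]$ depends only on $b-a$. Once it stops growing, all these spans coincide with one space $V$ containing the chain. A small bending at $c$ fixes the spans to the left of $c$ and applies $\exp(x\ad\xi_c)$ to those on the right. Hence $[\xi_c,V]\subset V$, and $V=\g$. By compatibility, the same count works modulo $W[b,b']$.

(b) Correct $\tau$ by an inner automorphism so that $\tau\eta_j\propto\Ad(g_j)\eta_{j+1}$, with $g_0=1$ and $g_{j+1}\in g_j\exp\C\eta_{j+1}$. Put $\gamma_0=1$ and $\gamma_{j+1}=\tau(\gamma_j)g_j$. Induction gives $\gamma_{j+1}\in\gamma_j\exp\C\eta_j$ and $\Ad(\gamma_j)\eta_j\propto\tau^j\eta_0$.
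\end{proof}

\subsection{The group of an equation}

\begin{theorem}\label{group}
{\rm(a)} Let a homogeneous equation have minimal orders $k\ge l$, $k\ge2$. There are a Lie algebra of dimension $n=k+l-1$, a chain $\xi$ of length $r\ge k-1$, and curves $\beta_j$ through $1\in G$, such that the general solution is
\begin{equation}\label{sol}
u_{ij}=U_{ij}(g_i^{-1}\gamma_j),\qquad g_{i+1}=g_i\exp(x_i\xi_i),\qquad \gamma_{j+1}=\gamma_j\beta_j(y_j).
\end{equation}
If $l\ge2$, then $\beta_j(y)=\exp(y\eta_j)$ for a compatible chain $\eta$ of length $s\ge l-1$. The function $U_{ij}$ is the local invariant of the left action of $\mathfrak a_i=V[i-k+1,i-1]$ and the right action of $\mathfrak b_j=W[j-l+1,j-1]$, where $\mathfrak b_j=0$ for $l=1$.

{\rm(b)} Conversely, let $k,l\ge2$ and $k+l=n+1$. Generic compatible chains with $r\ge k-1$ and $s\ge l-1$ define by \eqref{sol} a homogeneous equation with minimal orders $k,l$. Similar chains define equivalent equations.
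\end{theorem}

\begin{proof}
\emph{Integrals.} Consider solutions on a strip $J\times\mathbb Z$, where $J$ is a segment. Let $\Omega_j$ be the span of $du_{ij}$, $i\in J$, and let $\Omega_{\le j}$, $\Omega_{\ge j}$ be the corresponding sums. Taking row $j$ and a column as coordinates gives $\Omega_{\le j}\cap\Omega_{\ge j}=\Omega_j$. Hence
\[
\Omega_{\le c}\cap\Omega_{\ge d}=\Omega_c\cap\Omega_d=\bigcap_{c\le j\le d}\Omega_j .
\]
The rank is locally constant, and by homogeneity depends only on $|J|$ and $d-c$. For large $d-c$ this bundle is therefore $\Omega^J=\bigcap_j\Omega_j$.

Thus $\Omega^J$ is pulled back from the rows $\le c$, and also from the rows $\ge d$. For a section $\omega$, the form $d\omega$ modulo $\Omega^J$ lies in both $\Lambda^2(\Omega_{\le c}/\Omega^J)$ and $\Lambda^2(\Omega_{\ge d}/\Omega^J)$, so it vanishes. By the Frobenius theorem, $\Omega^J$ is spanned by differentials of integrals. (A similar argument is used in control theory \cite{AKM}.)

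So $\Omega^J=0$ for $|J|\le k$, and $\Omega^J\ne0$ for $|J|=k+1$. In the latter case a non-zero element involves both end variables of each row, since otherwise it would come from a narrower strip. We obtain an integral $x_a$ on each segment $[a,a+k]$, solvable for either end variable. Likewise we obtain $y_b$ on $[b,b+l]$. Let them vanish on the base solution.

\emph{The group.} The block $(a,b)$ consists of the $k$ columns starting at $a$ and the $l$ rows starting at $b$. Its solutions form an $n$-dimensional manifold. A solution on one block, together with all the $x$'s and $y$'s, determines the whole solution. We identify all these manifolds with one manifold $\mathcal M$ by setting the $x$'s and $y$'s to zero.

Passage to the block $(a+1,b)$ is a local diffeomorphism $\Phi_{ab}(x_a)$, and passage to $(a,b+1)$ is $\Psi_{ab}(y_b)$. They satisfy
\[
\Psi_{a+1,b}(y)\Phi_{ab}(x)=\Phi_{a,b+1}(x)\Psi_{ab}(y),\qquad \Phi_{ab}(0)=\Psi_{ab}(0)=\mathrm{id}.
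\]
Setting $y=0$ or $x=0$ shows that $\Phi_{ab}=\Phi_a$ and $\Psi_{ab}=\Psi_b$. Hence $\Phi_a(x)$ commutes with $\Psi_b(y)$.

A covector at the base point that kills all the vectors $\Psi_b'(0)$ has the same pull-back from every block $(0,b)$. It lies in $\Omega^J$ with $|J|=k$, so it is zero. Thus the fields $\Psi_b'(0)$ span the tangent space, and so do the $\Phi_a'(0)$.

These fields generate two commuting transitive Lie algebras. A field that commutes with a transitive algebra and has a zero vanishes identically, so both algebras are simply transitive. Therefore $\mathcal M$ is a local Lie group, the $\Phi_a(x)$ are left translations, and the $\Psi_b(y)$ are right translations. The same construction for $k=l=1$ gives the discrete wave equation.

\emph{The chains.} Fixing the columns $a+1,\dots,a+k-1$ of a block defines a foliation of $\mathcal M$ by curves. A column evolves in $j$ by means of the $y$'s alone, so this foliation is right-invariant. Its leaves are cosets $\exp(\C\xi_a)g$. The map $\Phi_a(x)$ preserves each leaf, so after a change of $x_a$ it is multiplication by $\exp(-x\xi_a)$. The same applies to rows if $l\ge2$. This gives \eqref{sol}, with
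\begin{equation}\label{tri}
dU_{ij}(\xi_a)=0\quad(a<i<a+k),\qquad dU_{aj}(\xi_a)\ne0 .
\end{equation}
By triangularity, $k$ consecutive $\xi$'s are independent modulo $\mathfrak b_j$. Fixing the single column $i$ gives a right-invariant foliation of dimension $k-1$, tangent to $\mathfrak a_i$. So the $\mathfrak a_i$ are subalgebras, and so are their intersections, the shorter spans.

At a nearby base solution $(g_i,\gamma_j)$ the construction gives the similar sequences $\Ad(g_i)\xi_i$ and $\Ad(\gamma_j)\eta_j$. It is unaffected by point transformations. Hence the algebra and the similarity classes are invariants of equivalence. Comparing the equation with its two shifts gives $\sigma$ and $\tau$.

\emph{The converse.} By Lemma~\ref{gen}, $\mathfrak a_i+\mathfrak b_j$ is a hyperplane containing none of $\xi_i,\xi_{i-k},\eta_j,\eta_{j-l}$. This defines $U_{ij}$ and gives \eqref{tri} and its analogues.

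The four values on an elementary square are the four functions $U$ evaluated at the same point $g_i^{-1}\gamma_j$. They are invariant under $(\mathfrak a_i\cap\mathfrak a_{i+1})\oplus(\mathfrak b_j\cap\mathfrak b_{j+1})$, of dimension $n-3$, so they satisfy a relation. Evaluating their differentials on $\xi_i,\xi_{i-k+1},\eta_j,\eta_{j-l+1}$ shows that any three are independent. The relation thus has the form \eqref{eq}, and by triangularity \eqref{sol} is its general solution.

The values $u_{aj},\dots,u_{a+k,j}$ are coordinates on the space of pairs consisting of $x_a$ and the $\mathfrak b_j$-coset of $g_a^{-1}\gamma_j$. So $x_a$ is an integral of order $k$. An integral of smaller order would be a function on $G$ invariant under all $\exp\C\eta_j$, hence constant. The other direction is symmetric. Finally, passing to generic similar chains amounts to moving the base solution. Compatibility therefore gives homogeneity.
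\end{proof}

\subsection{Two types of chains}

Call a chain \emph{nilpotent} if generically $[\xi_a,\xi_b]\in V[a+1,b-1]$ for $0<b-a<r$. In that case $V[0,r-1]$ is a nilpotent algebra. Indeed, each span $V[0,b]$ in it is an ideal of the next, and each $\ad\xi_b$ is nilpotent on it, so Lie's theorem applies.

\begin{lemma}\label{tor}
A chain that is not nilpotent is \emph{toral}, in the following sense. There are an abelian subalgebra $\h$ of dimension $m<r$ and weight vectors $e_i$ of $\h$, with weights $\rho_i$, such that any $m$ consecutive weights form a basis of $\h^*$ and
\[
V[i,i+m-1]=\phi_i\h,\qquad \phi_0=1,\quad \phi_{i+1}=\phi_i\exp\ad e_i .
\]
We denote this chain by $(\h;e_i)$. Its similarity class is the conjugacy class of $\h$ together with the lines $\C e_i$. Its length is $\min(n,m+\nu)$, where $\nu\le\infty$ is the largest number such that $\h$ and any $\nu$ or fewer consecutive $e_i$ span a subalgebra.
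\end{lemma}

\begin{proof}
Let $m$ be the least distance at which the nilpotency condition fails. The algebras $\h_a=V[a,a+m-1]$ are nilpotent, and $V[1,m-1]$ is an ideal of $V[0,m]$. Modulo this ideal, $[\xi_0,\xi_m]=\alpha\xi_0+\beta\xi_m\ne0$. By symmetry we may suppose $\beta\ne0$.

The Fitting decomposition of $V[a,a+m]$ under $\h_a$ gives a weight vector $\hat e_a$ complementing $\h_a$. Its weight is non-zero on $\xi_a$ and zero on $\xi_{a+1},\dots,\xi_{a+m-1}$. In particular $\hat e_a$ is $\ad$-nilpotent.

A non-zero element of $\h_a$ whose first term is $\xi_b$ has a non-zero eigenvalue on $\hat e_b$, so it is not $\ad$-nilpotent. Hence $\h_a$ is abelian and $\hat e_a\notin\h_{a+1}$. After scaling $\hat e_a$, we get $\h_{a+1}=\exp(\ad\hat e_a)\h_a$. Put $\h=\h_0$ and $e_a=\phi_a^{-1}\hat e_a$.

The element $t_c=\phi_c^{-1}\xi_c$ is killed by $\rho_{c-m+1},\dots,\rho_{c-1}$ but not by $\rho_c$. This proves the independence of the weights. Up to conjugation, a bending at $c$ multiplies each $e_a$, $a\ge c$, by $\exp(x\rho_a(t_c))$. Such operations rescale the $e_a$ arbitrarily.

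Finally, if $V[0,m+a-1]=\h+\langle e_0,\dots,e_{a-1}\rangle$ is a subalgebra, then $V[0,m+a]=\phi_a(\h+\langle e_0,\dots,e_a\rangle)$. Induction gives the length.
\end{proof}

For a toral chain, $\h$ and the $e_i$ generate $\g$, so $\g$ is a sum of weight spaces. Let $E$ be the span of the $e_i$. We normalize the shift so that $\sigma\h=\h$ and $\sigma e_i\propto e_{i+1}$. Then $\rho_{i+1}=S\rho_i$ for an operator $S$ of finite order, and any $\dim E$ consecutive $e_i$ form a basis of $E$.

An automorphism preserving the class of the chain can be corrected by an inner one so that it fixes $\h$ pointwise and preserves each line $\C e_i$. Write $\g'=[\g,\g]$. Since $\g/\g'$ is a quotient of $\h$, we have:
\begin{equation}\label{triv}
\text{an automorphism preserving a toral class acts trivially on }\g/\g'.
\end{equation}

\begin{lemma}\label{comm}
{\rm(a)} Let $\g$ be solvable. In a nilpotent chain, any $r$ consecutive terms commute. In a toral chain, $\nu$ is the least $p>0$ with $[e_0,e_p]\ne0$, or $\infty$ if there is none.

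{\rm(b)} If a toral chain in any $\g$ has $0\ne[e_0,e_c]\in\h$ with $0<c<\nu$, then $e_{i+2c}\propto e_i$ and $\g=\h\oplus E$.
\end{lemma}

\begin{proof}
(a) The argument resembles the commutator calculations in the theory of arc-transitive graphs \cite{Tut,Sims}. Let $z_i$ stand for $\xi_i$ or $e_i$, and let $p$ be the least distance with $w_i=[z_i,z_{i+p}]\ne0$. If the claim fails, then $w_i$ is a combination of $z_{i+a},\dots,z_{i+b}$ with non-zero extreme coefficients, where $0<a\le b<p$. In the toral case this follows from the weights, since $\g'$ consists of $\ad$-nilpotent elements and so meets $\h$ trivially. Then $[w_i,w_{i+a+p-b}]$ is a non-zero multiple of $w_{i+a}$. The $w_i$ therefore lie in all terms of the derived series, a contradiction.

(b) We use two standard facts \cite{Bou}. If $[A,B]$ commutes with $A$, then $[A,B]$ is $\ad$-nilpotent. An $\SL_2$-triple is determined by its semisimple element and one nilpotent element. By the first fact, $\rho_c$ is injective on $\h\cap[e_c,\g]$. So $[e_c,e_0]$ and $[e_c,e_{2c}]$ are proportional and are not killed by $\rho_c$. By the second fact, $e_{2c}\propto e_0$. Any two $e_i$ are now at cyclic distance at most $c<\nu$, so $\h+E$ is a subalgebra.
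\end{proof}

\begin{lemma}\label{clock}
Let $\sigma,\tau\in GL_N$. Suppose the vectors $e_i\propto\sigma^ie_0$ span $\C^N$ and are eigenvectors of $\tau$, while the vectors $f_j\propto\tau^jf_0$ span $\C^N$ and are eigenvectors of $\sigma$. After rescaling,
\begin{equation}\label{four}
e_{i+N}=e_i,\qquad f_j=\sum_{i=0}^{N-1}q^{ij}e_i,
\end{equation}
where $q$ is a primitive $N$-th root of unity. The operators $\sigma,\tau$ act irreducibly, and their commutator is the scalar $q^{\pm1}$.
\end{lemma}

\begin{proof}
The operator $\tau$ is diagonalizable and has a cyclic vector. It thus has exactly $N$ eigenlines, which $\sigma$ permutes cyclically. Scale the $e_i$ so that $f_0=\sum e_i$. Then $\sigma$ is a multiple of the cyclic permutation, so its eigenvector $f_1$ is a multiple of $\sum q^ie_i$ with $q^N=1$. Hence $\tau$ is a multiple of $\operatorname{diag}(q^i)$, and $q$ is primitive.
\end{proof}

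\subsection{Long chains in non-solvable algebras}

The \emph{standard sequence} in $\SL_2^M$ or $\SL_3^M$ runs periodically through all the root vectors. It visits the $M$ factors in turn. In each factor it alternates between the two roots of $\SL_2$, or goes round the hexagon of roots of $\SL_3$. Together with the Cartan subalgebra it defines the \emph{standard chain}. By Lemma~\ref{tor}, this chain has length $n$ in $\SL_2^M$ and length $6M$ in $\SL_3^M$. Its shift permutes the factors cyclically, and $\sigma^M$ is outer on each $\SL_3$.

\begin{theorem}\label{long}
Let a chain in a non-solvable algebra have $r\ge2$ and $2r\ge n-1$. Then it is toral, and the quotient $\bar\g$ by the radical is $\SL_2^M$ or $\SL_3^M$. The algebra $\h$ embeds in a Cartan subalgebra of $\bar\g$, and the images of the $e_i$ form the standard sequence. Either $\g=\bar\g$ and the chain is standard, or $r\le m+M$ in the first case and $r\le m+3M$ in the second.
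\end{theorem}

\begin{proof}
A nilpotent subalgebra of $\bar\g$ lies in the sum of a torus $\mathfrak t$ and a maximal subalgebra of nilpotent elements centralizing $\mathfrak t$. Its dimension is therefore at most the number of positive roots. A nilpotent chain would give such a subalgebra of dimension at least $2$ and at least $(\dim\bar\g-1)/2$, which is impossible. So the chain is toral. The images of the $e_i$ are non-zero, and hence $\h$ embeds in $\bar\g$.

Until the last paragraph we work in $\bar\g$, and denote it by $\g$. We have $n\le2(m+\nu)+1$. The $e_i$ alone generate $\g$, because they generate an ideal with abelian quotient.

\emph{The $e_i$ are all the root vectors of a $\sigma$-invariant Cartan subalgebra containing $\h$.} This is clear if Lemma~\ref{comm}(b) applies or if $\g=\SL_2$. Otherwise $[e_0,e_c]\in E$ for $|c|<\nu$. Since $E$ is not a subalgebra, $\epsilon=\dim E\ge2\nu$. Thus
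\begin{equation}\label{count}
0\le\epsilon-2\nu,\qquad (\epsilon-2\nu)+\dim\g/(\h+E)\le m+1 .
\end{equation}
The operator $S$ has no eigenvalue $1$, since an element with all $\rho_i(t)=1$ would have $\operatorname{tr}\ad t>0$. So the $\rho_i$ sum to zero over their period $d$, and $d\ge m+1$.

Suppose one of the weight spaces $\g_{\pm\rho_i}$ is not contained in $E$. Applying $\sigma$ gives $d$ such spaces, so \eqref{count} is an equality. Then $\h$ is a Cartan subalgebra, the $2d$ distinct weights $\pm\rho_i$ are all the roots, and $d=m+1=\epsilon=2\nu$. The only relation between the $\rho_i$ is $\sum\rho_i=0$. A non-commuting pair of $e_i$ gives a relation with at most three terms, so $d=2$. But then $\rho_1=-\rho_0$, a contradiction.

Hence $E$ contains all the $\g_{\pm\rho_i}$, and some power of $S$ equals $-1$. Let $\g/E$ have $2j$ non-zero weights, and let $\h_1\subset\h$ be their common kernel. It is $\sigma$-invariant, and $\dim\h_1\ge m-j$. Since $\g\ne\SL_2$, \eqref{count} gives $\epsilon-2\nu+2j<2m$. Therefore
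\[
0\le\epsilon-2\nu<2\dim\h_1\le d_1,
\]
where $d_1$ is the period of the restrictions $\rho_i|_{\h_1}$. Also $\g=\mathfrak z\oplus E$, where $\mathfrak z$ is the centralizer of $\h_1$.

The $\h_1$-weight space of weight $-\rho_0$ has dimension $\mu=\epsilon/d_1$. Any $\mu$ consecutive vectors $e_c$ with $c\equiv d_1/2\pmod{d_1}$ form a basis of it. At least $2\nu/d_1-1>\mu-2$ of these indices satisfy $|c|<\nu$. For them, $[e_0,e_c]\in E\cap\mathfrak z=0$.

So $[\mathfrak z,e_0]$ is orthogonal, for the Killing form, to a subspace of codimension at most one in the dual weight space. Hence $[\mathfrak z,e_0]=\C e_0$. Thus $\mathfrak z$ acts diagonally on the generators $e_i$, and it is the required Cartan subalgebra.

\emph{The root system.} Now $\sigma$ permutes all the roots $\alpha_i$ cyclically, so they have equal lengths. Let $S$ denote its action on their span. A relation $\alpha_0+\alpha_c=\alpha_a$ gives $1+S^c=S^a$. The eigenvalues of $S$ have modulus one, so $S^{3c}=1$. Each root can therefore be added to at most two others, which excludes $A_3$. The components are $A_1$ or $A_2$. If there are $M$ of them, $S^M$ is transitive on the roots of each, and the sequence is standard.

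Return to the original algebra, and put $c=M$ or $c=3M$, respectively. The bracket $[e_0,e_c]$ is non-zero and has weight zero. If $\nu>c$, it lies in $\h$. Lemma~\ref{comm}(b) then shows that $\g=\h\oplus E$ embeds in $\bar\g$, so the chain is standard. Otherwise $r\le m+c$.
\end{proof}

\section{The classification result and examples}\label{s3}

We start with first-order integrals. Let $T$ be the shift in $i$, and let $P,Q$ denote non-zero polynomials with constant coefficients.

\begin{theorem}\label{first}
A homogeneous equation with a first-order $j$-integral is Darboux integrable if and only if, after a point transformation, it results from eliminating $y$ from
\[
u_{i,j+1}=\mu_{ij}(y)(u_{ij}),\qquad u_{i+1,j+1}=\mu_{i+1,j}(y)(u_{i+1,j}),
\]
where the maps $\mu_{ij}(y)$ are of one of the following types.
\begin{itemize}
\item[(I)] $u\mapsto u+b_{ij}(y)$, with $P(T)b=0$. An $i$-integral is $P(T)u$.
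\item[(II)] $u\mapsto e^{a_{ij}(y)}u+b_{ij}(y)$, with $Q(T)a=0$ and $P(T^M)b=0$, where $Q(z)$ divides $z^M-1$. An $i$-integral is $Q(T)\ln P(T^M)u$.
\item[(III)] M\"obius maps with $\mu_{i+M,j}=\mu_{ij}$. An $i$-integral is the cross-ratio of $u$, $T^Mu$, $T^{2M}u$, $T^{3M}u$.
\end{itemize}
The representation can be chosen so that this integral has minimal order.
\end{theorem}

\begin{proof}
The stated functions are plainly integrals. For necessity, the case $k=1$ is the wave equation, of type (I). For $k\ge2$, Theorem~\ref{group} gives $n=k$ and $r\ge n-1$, hence $r=n$. The value $u_{ij}$ is a point of the one-dimensional homogeneous space with isotropy algebra $\mathfrak a_i$, and $\mu_{ij}(y)$ is the action of $\beta_j(y)$. By Lemma~\ref{comm}(a) and Theorem~\ref{long}, there are three possibilities.

If $\g$ is abelian, the hyperplanes $\mathfrak a_i$ are the kernels of forms $\ell_i=\ell_0\circ\sigma^{-i}$. The Cayley--Hamilton theorem gives (I) with $\deg P=n$.

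If $\g=\h\ltimes E$ with $E$ abelian, then $\mathfrak a_i$ is conjugate to $\h+\ker\ell_i$. Here $\ell_i=\ell_0\circ\sigma^{-i}\in E^*$ are weight covectors. Write $\beta_j=\exp t\exp v$ with $t\in\h$, $v\in E$. The action is affine, with $b_{ij}=\ell_i(v)$ and with $a_{ij}$ the weight of $\ell_i$ evaluated at $t$. Let $M$ be the period of the weights. Take for $Q$ the characteristic polynomial of $S$, and for $P$ that of $\sigma^{-M}$ on a weight space. This gives (II) with $\deg Q+M\deg P=n$.

If $\g=\SL_2^M$ with the standard chain, the homogeneous spaces are the projective lines of the factors, taken in turn. This gives (III) with $3M=n$.
\end{proof}

For example, take $\mu_{ij}(y)=\mu(\chi^i(y))$, where $\chi^i$ are the iterates of a function $\chi$. This gives the autonomous equations
\[
\phi(u_{i+1,j},u_{i+1,j+1})=\chi\bigl(\phi(u_{ij},u_{i,j+1})\bigr).
\]
Type (III) with $\chi=\mathrm{id}$ is the class \eqref{src} of \cite{St14}. The first series of \cite{GY19} is of type (III), with $\chi$ a rotation of order $M$. Every equation $u_{i+1,j+1}-u_{i+1,j}=\chi(u_{i,j+1}-u_{ij})$ in which the iterates of $\chi$ satisfy a linear recurrence is of type (I).

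For the remaining case we use the following notation. The symbols $e_i,f_j,q$ are as in \eqref{four}. The Heisenberg algebra $\n_3$ is spanned by $e_0,e_1$ and $z=[e_0,e_1]$; for it $N=2$. We write $(t;e_i)$ for $(\C t;e_i)$, and $H,X,Y$ for the usual basis of $\SL_2$. We put $\iota=\sqrt{-1}$. A sequence $\eta$ is \emph{$\sigma$-symmetric} if it generates $\g$, has the form $(b^j\eta_0)$ with $b$ inner, and is similar to $\sigma\eta$, where $\sigma$ is the shift of $\xi$.

\begin{theorem}\label{main}
Up to equivalence and the interchange of $i$ and $j$, the homogeneous Darboux integrable equations with minimal orders $k,l\ge2$ are exactly those defined by \eqref{sol} from generic chains similar to the following.
\begin{enumerate}
\item $\g=\C^N$, $\xi_i=e_i$, $\eta_j=f_j$. Orders: any with $k+l=N+1$.
\item $\g=\C t\ltimes\C^N$, $[t,e_i]=e_i$, $\xi=(t;e_i)$, $\eta=(t;f_j)$. Orders: any with $k+l=N+2$.
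\item $\g=\C t\ltimes\C^N$, $[t,e_i]=q^ie_i$, $\xi=(t;e_i)$, $\eta_j=t+a_jf_0$, where $a_{j+1}-a_j=\lambda^j$, $\lambda\ne0$. Orders $(N,2)$.
\item $\g=\C t\ltimes\C^2$ with $\ad t$ invertible on $\C^2$, $\xi_i=t+iv$, $\eta_j=t+jw$, where $v,w\in\C^2\setminus0$ are not eigenvectors. Orders $(2,2)$.
\item $\g=\n_3$, $\xi_i=e_i$, $\eta_j=f_j$. Orders $(2,2)$.
\item $\g=\C t\ltimes\n_3$, $[t,e_i]=e_i$, $\xi=(t;e_i)$, $\eta=(t;f_j)$. Orders $(3,2)$.
\item $\g=\C t\ltimes\n_3$, $[t,e_i]=(-1)^ie_i$, $\xi=(t;e_i)$, and
\[
\eta_j=\exp\bigl(a_j\ad(e_1-e_0)\bigr)(t+\kappa\lambda^{2j}z),
\]
with $\kappa\in\C$ and $a_j$ as in {\rm(3)}. Orders $(3,2)$.
\item $\g=\SL_2$, with generating sequences $\xi_i=a^i\xi_0$, $\eta_j=b^j\eta_0$, where $a,b$ are automorphisms. Orders $(2,2)$.
\item $\g=\mathfrak{gl}_2$, $\xi=(E_{11};E_{12},E_{21},E_{12},\dots)$, $\eta$ is $\sigma$-symmetric. Orders $(3,2)$.
\item $\g=\SL_2^M$, $M\ge2$, $\xi$ is standard, $\eta$ is $\sigma$-symmetric. Orders $(3M-1,2)$.
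\item $\g=\SL_3$, $\xi$ is standard, $\eta$ is $\sigma$-symmetric. Orders $(7,2)$.
\item $\g=\SL_2^M$, $M\ge2$, $\xi$ is standard, and $\eta$ is toral with torus spanned by $(H,\dots,H)$ and alternating vectors $(X,\dots,X)$, $(qY,q^2Y,\dots,q^MY)$, where $q$ has order $M$. Orders $(3M-2,3)$.
\item $\g=\SL_2^2$, $\xi$ is toral with torus spanned by $(H,\pm\iota H)$ and the standard sequence, $\eta$ is as in {\rm(12)}. Orders $(4,3)$.
\item $\g=\SL_3$, $\xi$ is standard, and $\eta$ is toral with torus spanned by $E_{11}-E_{33}$ and alternating vectors $E_{12}+E_{23}$, $E_{21}-E_{32}$. Orders $(6,3)$.
\item $\g=\SL_3$, $\xi$ is standard, $\eta_j=v_jv_j^{T}-\frac13$, where $v_j=R^jv_0$ are unit vectors, $R\in SO_3(\C)$, $v_0\cdot v_1=0$ and $(v_0\cdot v_2)^2\ne0,1$. Orders $(6,3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{group} we must find the compatible chains with $r\ge k-1$, $s\ge l-1$ and $n=k+l-1$. We may assume $k\ge l$, and $r\ge s$ if $k=l$. Then $2r\ge n-1$ and $r\ge n-l$.

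\emph{Case 1: $\g$ is solvable and $N=\dim\g/\g'\ge2$.} Bendings act trivially on $\g/\g'$, so Lemma~\ref{clock} applies there. By \eqref{triv}, $\xi$ is not toral. By Lemma~\ref{comm}(a), any $r$ consecutive terms commute. If $\g$ is abelian, we obtain (1). Suppose it is not.

Assume that $\g'/\g''$ has a non-zero weight $\chi$. The set of such weights is invariant under $\sigma$ and $\tau$. It meets at least $N$ lines and is closed under multiplication by $q$. Hence $n\ge N+N^2$ and $r>N$. There is a homomorphism onto the two-dimensional non-abelian algebra with character $\chi$. The images of the terms with $\chi(\xi_i)\ne0$ have one-dimensional centralizers, and these terms recur with period $N$. So all the images lie on one line, which is impossible.

Thus $Z=\g'/[\g,\g']\ne0$. Some two terms at distance at most $N/2$ do not commute, so $r\le N/2$. Then $n\le N+1$ and $\dim Z=1$. The commutator of $\sigma$ and $\tau$ acts on $Z$ both trivially and as $q^{\pm2}$. Hence $N=2$ and $\g=\n_3$. Bendings and conjugation remove the central terms, which gives (5).

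\emph{Case 2: $\g$ is solvable and $\dim\g/\g'=1$.} Write $\g/\g''=\C t\ltimes\bar E$. The operator $D=\ad t$ is invertible on $\bar E\ne0$. In this quotient, normalize the terms of a chain to the form $t+v$, $v\in\bar E$. Similarity allows a common translation, and allows each difference of consecutive terms to be multiplied by an element of $e^{\C D}$. Consecutive terms do not commute. So each chain either has length $1$ or is toral with $m=1$.

Let $r=1$. Then $s=1$, $n=3$, and the differences are cyclic vectors of $D$. The centralizer of $D$ in $GL_2$ acts simply transitively on the cyclic vectors. If $\sigma$ fixes $t$ modulo $\bar E$, it acts through this centralizer. It fixes the $e^{\C D}$-orbit of $\eta_1-\eta_0$, so it fixes all orbits.

Otherwise $\sigma t\equiv-t$ and $D\propto\operatorname{diag}(1,-1)$. The orbits are then the non-zero level sets of the product of the coordinates, and again $-\sigma$ fixes one of them and hence all. In both cases the differences of $\xi$ can be made constant. The same holds for $\eta$, and we obtain (4).

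Now let $\xi=(t;e_i)$, with $[t,e_i]=c^ie_i$ and $\sigma t=c^{-1}t$, where $c$ has order $d$. If $l\ge3$, then $\eta$ is toral and $c=1$ by \eqref{triv}.

We first work modulo $\g''$, and put $N=\dim\bar E$ and $\delta_j=\eta_{j+1}-\eta_j$. The map $\tau$ is diagonal on the $e_i$. We may take $\delta_j=\tau^j\delta_0$, and compatibility says that $c\sigma\delta_j\in e^{\C D}\delta_j$. Apply Lemma~\ref{clock} to $\sigma^d$ and $\tau$ on one weight space. It shows that the lines $\C e_i$ have period $N$.

All coordinates of $\delta_0$ are non-zero, because $\eta$ generates. So we may arrange that $\delta_0=\sum e_i$ and $c\sigma e_i=e_{i+1}$. If $\tau e_i=\tau_ie_i$, the condition for $\delta_1$ reads
\[
\tau_{i-1}/\tau_i=\exp(b\,c^i)\quad\text{for some }b .
\]
For $c=1$ this gives $\tau_i\propto q^i$. For $c\ne1$ it gives $\tau\in\lambda e^{\C D}$, so we may take $\delta_j=\lambda^j\delta_0$. Since $\eta$ generates, $q$ in the first case and $c$ in the second has order $N$. If $\g''=0$, we obtain (2) and (3).

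Let $\g''\ne0$. The algebra $\n=\g'$ is nilpotent, and $Z=\n'/[\n,\n']\ne0$. Hence $\nu=p\le N/2$, in the notation of Lemma~\ref{comm}(a). Since $k\le r+1=p+2$,
\begin{equation}\label{ineq}
N+\dim\n'=k+l-2\le p+l .
\end{equation}

Suppose $l\ge3$, so that $c=1$. Then $l\le p+2$ and \eqref{ineq} give $\dim\n'\le2$. The commutator of $\sigma$ and $\tau$ has determinant one on each quotient of the lower central series of $\n$, and acts on the $a$-th quotient as $q^{\pm a}$. So $N$ divides $2\dim Z$, and $N$ is $2$ or $4$.

If $N=2$, then $k=l=3$ and $\dim\n=4$. The third quotient is one-dimensional, contrary to $q^3=-1$. If $N=4$, then $p=2$, $l=4$, and $Z$ has the basis $[e_0,e_2]$, $[e_1,e_3]$. Lemma~\ref{comm}(a) for $\eta$ requires $[f_0,f_1]=0$ in $Z$. However,
\[
[f_0,f_1]=(q^2-1)\bigl([e_0,e_2]+q[e_1,e_3]\bigr)\ne0 .
\]

So $l=2$, and \eqref{ineq} gives $N=2$, $\n=\n_3$ and $c=\pm1$. Here $\sigma z=-z$.

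For $c=1$, write $\eta_j=\Ad(\gamma_j)t$ with $\gamma_j\in\exp\n$. The class of $\eta$ is given by the elements $\gamma_j^{-1}\gamma_{j+1}=\exp(f_j+\kappa_jz)$, each up to the dilations $e^{\C\ad t}$. Since $\sigma f_j=\pm f_j$, compatibility forces $\kappa_j=0$. This is (6).

For $c=-1$, each $\eta_j$ is conjugate to a unique $t+\kappa_jz$, and is determined by $\kappa_j$ and its image modulo $z$. Since $\tau z=\lambda^2z$, we have $\kappa_j=\kappa\lambda^{2j}$. This is (7).

\emph{Case 3: $\g$ is not solvable.} If $n=3$, Lemma~\ref{gen}(b) gives (8). Let $n\ge4$, so that Theorem~\ref{long} applies to $\xi$. The map $\tau$ preserves the root spaces of $\bar\g$, so it is inner there. Thus $\eta$ projects to a chain in each simple factor.

\emph{Let $\bar\g=\SL_2^M$.} Consecutive terms of a chain in $\SL_2$ do not commute. So if $s\ge2$, then $\eta$ is toral with a one-dimensional torus and weights of alternating sign. If $s\ge3$, Lemma~\ref{comm}(b) would give $\g=\SL_2$. Hence $l\le3$. If $l=3$, then $\g=\g'$: indeed $\sigma$ acts trivially on $\g/\g'$ by \eqref{triv}, but has no eigenvalue $1$ on $\h$.

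Suppose $\xi$ is not standard. Then $3M\le n\le m+M+l$, where $m\le M$, and $m<M$ if $\g=\bar\g$. For $l=2$ this leaves $M=1$, $n=4$, which gives the algebra and the chain $\xi$ of (9).

For $l=3$, the radical has dimension at most $3-M$. As $\g=\g'$, a non-zero radical would force $\g=\SL_2\ltimes\C^2$. This has weights $\pm\rho_0/2$, which cannot be generated from $\pm\rho_0$. So the radical is zero, $M=2$ and $m=1$. The line $\h$ is an eigenline of a rotation of order four, as in (13).

If $l=2$, then $\tau$ is inner on $\g$, and Lemma~\ref{gen}(b) gives (9) or (10).

If $l=3$, conjugate $\eta$ so that its torus is spanned by $(H,\dots,H)$ and its first vector is $(X,\dots,X)$. Up to this torus, the normalized $\sigma$ is then the cyclic permutation of the factors. The next vector is an eigenvector of $\sigma$, so it is proportional to $(qY,\dots,q^MY)$ with $q^M=1$. The normalized $\tau$ is inner and reverses $H$ in each factor, so $\tau^2=1$. The chain generates $\g$ exactly when $q$ is primitive. This gives (12) and (13).

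\emph{Let $\bar\g=\SL_3^M$.} The class of the projection of $\eta$ to a factor is preserved by the outer automorphism $\sigma^M$. We determine all such chains in $\SL_3$ of length at least two.

Suppose first that $[\eta_0,\eta_1]\ne0$. The chain is toral, and its torus is a line fixed pointwise by an outer automorphism. So we may take it to be spanned by $E_{11}-E_{33}$. The weights alternate in sign. They are $\pm1$, since the weights $\pm2$ generate only $\SL_2$.

The outer automorphism interchanges the lines of $E_{12}$ and $E_{23}$. After a diagonal conjugation, the vectors of the chain, being its eigenvectors, are alternately $E_{12}+\varepsilon_jE_{23}$ and $E_{21}+\varepsilon_jE_{32}$, with $\varepsilon_j=\pm1$ and $\varepsilon_0=1$. The bracket of consecutive vectors lies in the torus exactly when $\varepsilon_j\varepsilon_{j+1}=1$. If this held for one $j$, it would hold for all, and the chain would not generate. So the signs alternate. This is the chain in (14), of length two.

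Suppose next that $[\eta_0,\eta_1]=0$. The centralizer of $\eta_j$ has dimension at least three, so $\eta_j$ is the traceless part of a matrix of rank one. Two independent commuting nilpotent matrices of rank one share their image or their kernel, but not both. Transposition interchanges these possibilities, so the nilpotent case is excluded.

We thus have projectors $\pi_j$ with $\pi_j\pi_{j+1}=\pi_{j+1}\pi_j=0$. Similarity only conjugates a triple of consecutive terms. In a basis with $\pi_{j-1}=E_{11}$ and $\pi_j=E_{33}$,
\[
\pi_{j+1}=cE_{11}+bE_{12}+b'E_{21}+(1-c)E_{22},\qquad bb'=c(1-c).
\]
Here $c$ is independent of $j$. Invariance under transposition shows that $b$ and $b'$ vanish together. They cannot both vanish, because the triple is independent in $\SL_3$. Hence $c\ne0,1$, and the length is two. A bending at $j-2$ rescales $b$, so $c$ determines the class. This is the chain in (15), with $c=(v_0\cdot v_2)^2$.

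In all cases $l\le3$, so $r\ge n-3\ge8M-3$. A non-standard $\xi$ has $r\le m+3M\le5M$. This forces $M=1$, $n=8$ and $m=2$, which is the standard chain. So $\xi$ is standard, $6M\ge8M-3$, and $M=1$. We obtain (11), (14) and (15).

\emph{Sufficiency.} The listed sequences generate $\g$ and have the required lengths, by Lemma~\ref{tor} and the calculations above. It remains to exhibit compatible shifts.
\begin{itemize}
\item In (1), (2), (5), (6), take $\sigma e_i=e_{i+1}$ and $\tau e_i=q^ie_i$, both fixing $t$.
\item In (3) and (7), take $\sigma t=q^{-1}t$, $\sigma e_i=q^{-1}e_{i+1}$, $\tau t=t$ and $\tau e_i=\lambda e_i$.
\item In (4) and (8), both shifts are inner. In (9)--(11), compatibility is the definition of $\sigma$-symmetry.
\item In (12) and (13), $\sigma$ permutes the factors, and $\tau$ interchanges $X$ and $q^aY$ in the $a$-th factor.
\item In (14), $\sigma$ is minus the reflection of a matrix in its antidiagonal, and $\tau$ is conjugation by the antidiagonal matrix with entries $1,\iota,1$.
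\item In (15), $\sigma$ is minus transposition, and $\tau=\Ad R$.\qedhere
\end{itemize}
\end{proof}

Families (9)--(11) are not empty. The chains $\eta$ of (12), (14) and (15) are $\sigma$-symmetric. In $\mathfrak{gl}_2$ and $\SL_3$ one may also take a generic diagonal $\eta_0$ and $b=\Ad R$, with $R$ a generic rotation. In that case \eqref{sol} becomes the autonomous equation obtained by eliminating $\mathbf p,\mathbf p'$ from
\[
u_{ij}=U(\mathbf p),\quad u_{i,j+1}=U(R\mathbf p),\quad u_{i+1,j}=U(\mathbf p'),\quad u_{i+1,j+1}=U(R\mathbf p').
\]
Here $U$ is the monomial invariant of $\eta_0$. In family (9), $\mathbf p,\mathbf p'\in\C^2$ and $\mathbf p\cdot\mathbf p'=1$. In family (11), $\mathbf p,\mathbf p'\in\mathbb P^2$ and $\mathbf p\cdot\mathbf p'=0$.

In the second case one may also take $U=p_1/p_2$, for which $\eta_0$ is a projector as in (15). Put $\ell(u)=(1,-u,0)$ and $B(u,v)=R\ell(u)\cdot\ell(v)$. Then $\mathbf p=\ell(u_{ij})\times R^{-1}\ell(u_{i,j+1})$, and we obtain the multi-affine equation
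\[
(1+u_{ij}u_{i+1,j})(1+u_{i,j+1}u_{i+1,j+1})=B(u_{ij},u_{i+1,j+1})\,B(u_{i+1,j},u_{i,j+1}).
\]
For generic $R\in SO_3(\C)$ its minimal orders are $(7,2)$. Along a row, the $\mathbf p$'s are alternately the vertices and the sides of a plane polygon. The integral of order seven is the projective invariant of eight consecutive elements.

Family (12) arises from the recurrence $p_{i,j+1}=1+q^iy_j/p_{ij}$. The subalgebra $\mathfrak b_j$ acts on all the $p_{ij}$ by the same affine map, so the dependent variable is
\[
w_{ij}=\frac{p_{i+2,j}-p_{i+1,j}}{p_{i+1,j}-p_{ij}} .
\]
With $v=p_{i+1,j}/p_{ij}$ and $v'=p_{i+2,j}/p_{i+1,j}$, we have
\begin{equation}\label{ser}
w_{ij}=\frac{v(v'-1)}{v-1},\qquad w_{i,j+1}=\frac{q(q-v')}{v'(q-v)} .
\end{equation}
Eliminating the three ratios from \eqref{ser} and its shift in $i$ gives an autonomous algebraic equation with minimal orders $(3M-2,3)$.

For $q=-1$, put
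\[
\Lambda(w)=(1+\iota)\ln(1+w)-\ln w,\qquad K(v)=\ln\frac{v-1}{v+1}-\iota\ln v+C .
\]
Substitution of \eqref{ser} shows that $\Lambda(w_{i,j+1})-\Lambda(w_{ij})=K(v')+\iota K(v)$ for a suitable constant $C$. So there is a potential $u$ with
\begin{gather*}
u_{i+1,j}+\iota u_{ij}=\Lambda\Bigl(\frac{v(v'-1)}{v-1}\Bigr),\\
u_{i,j+1}-u_{ij}=K(v),\qquad u_{i+1,j+1}-u_{i+1,j}=K(v').
\end{gather*}
Eliminating $v$ and $v'$ gives the exceptional equation (13), with minimal orders $(4,3)$. To identify it, let $\mu_i$ be the M\"obius map $p_{ij}\mapsto p_{i,j+1}$. Up to an additive constant, the quantity $(1+\iota)\bigl(u_{ij}+\ln(p_{i+1,j}-p_{ij})\bigr)$ changes under the shift in $j$ by $\ln\mu_i'(p_{ij})+\iota\ln\mu_{i+1}'(p_{i+1,j})$. Its stabilizer, together with the two points, is the algebra $\mathfrak a_i$ of (13).

Theorem~\ref{main} also places the known examples. The equations of \cite{GY12b} with both orders at least four must lie in the first two families, and the second series of \cite{GY19} is of the kind described by (8) and (10). We have not found the last three explicit equations above in the literature.

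\begin{thebibliography}{99}

\bibitem{Hir} Hirota R 1987 Discrete two-dimensional Toda molecule equation {\it J. Phys. Soc. Japan} {\bf 56} 4285--8

\bibitem{AdS} Adler V E and Startsev S Ya 1999 Discrete analogues of the Liouville equation {\it Theor. Math. Phys.} {\bf 121} 1484--95

\bibitem{ZhS} Zhiber A V and Sokolov V V 2001 Exactly integrable hyperbolic equations of Liouville type {\it Russ. Math. Surv.} {\bf 56} 61--101

\bibitem{St25} Startsev S Ya 2025 On Darboux integrable equations with non-autonomous first-order integrals {\it Theor. Math. Phys.} {\bf 225} 1910

\bibitem{St26} Startsev S Ya 2026 A new family of Darboux integrable partial differential equations, arXiv:2608.27709

\bibitem{St14} Startsev S Ya 2013 Darboux integrable discrete equations possessing an autonomous first-order integral, arXiv:1310.2282

\bibitem{St14b} Startsev S Ya 2014 Non-point invertible transformations and integrability of partial difference equations {\it SIGMA} {\bf 10} 066

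\bibitem{GY12a} Garifullin R N and Yamilov R I 2012 Generalized symmetry classification of discrete equations of a class depending on twelve parameters {\it J. Phys. A: Math. Theor.} {\bf 45} 345205

\bibitem{GGY} Garifullin R N, Gubbiotti G and Yamilov R I 2018 Integrable discrete autonomous quad-equations admitting, as generalized symmetries, known five-point differential-difference equations, arXiv:1810.11184

\bibitem{GY12b} Garifullin R N and Yamilov R I 2012 Examples of Darboux integrable discrete equations possessing first integrals of an arbitrarily high minimal order, arXiv:1207.2895

\bibitem{GY19} Garifullin R N and Yamilov R I 2019 On a series of Darboux integrable discrete equations on the square lattice, arXiv:1906.04503

\bibitem{AFV} Anderson I M, Fels M E and Vassiliou P J 2009 Superposition formulas for exterior differential systems {\it Adv. Math.} {\bf 221} 1910--63, arXiv:0708.0679

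\bibitem{Hab} Habibullin I T 2005 Characteristic algebras of fully discrete hyperbolic type equations {\it SIGMA} {\bf 1} 023

\bibitem{AKM} Aranda-Bricaire E, Kotta \"U and Moog C H 1996 Linearization of discrete-time systems {\it SIAM J. Control Optim.} {\bf 34} 1999--2023

\bibitem{Tut} Tutte W T 1947 A family of cubical graphs {\it Proc. Camb. Phil. Soc.} {\bf 43} 459--74

\bibitem{Sims} Sims C C 1967 Graphs and finite permutation groups {\it Math. Z.} {\bf 95} 76--86

\bibitem{Bou} Bourbaki N 2005 {\it Lie Groups and Lie Algebras, Chapters 7--9} (Berlin: Springer)

\end{thebibliography}
\end{document}
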